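# The limits of automating magic wands: intuitionistic separation logic is highly undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the decision problem for propositional intuitionistic (affine) separation logic with the magic wand. Over the standard model of finite heaps, entailment is $\Pi^1_1$-complete, so it has no sound and complete effective proof system. It is also undecidable over fractional-permission heaps and over the class of all separation algebras. One occurrence of intuitionistic implication suffices, and so does one inductive predicate without parameters. Over all separation algebras this boundary is exact: with neither feature, entailment is coNEXPTIME-complete, however deeply wands are nested. We also show that the logic of bunched implications is incomplete for its partial-monoid semantics.

## 1. Introduction

A verifier *packages* a wand $A\mathbin{-\!*}B$ by splitting off a part of the current state that satisfies it. If $P$ describes the current state and $Q$ describes what must remain, this is always possible exactly when

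$$P\models (A\mathbin{-\!*}B)*Q .$$

Dardinier, Parthasarathy, Weeks, Müller and Summers [5] characterise the sound ways of choosing the split over an arbitrary separation algebra, and give a sound but incomplete algorithm. The question behind their work is how far wand reasoning can be automated at all.

We answer it for the propositional logic, in which atoms stand for abstract predicates. We use the *intuitionistic* semantics [13, 17], where an assertion stays true when resources are added. This is the discipline of implicit dynamic frames, the setting of [5].

### Previous results

- Quantifier-free separation logic with points-to atoms but no abstract predicates is decidable (Calcagno, Yang and O'Hearn [4]).
- *Classical* propositional separation logic is undecidable (Brotherston and Kanovich [2]; Larchey-Wendling and Galmiche [14]). These proofs simulate counter machines and test for the absence of resources, which intuitionistic assertions cannot do.
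- Provability in the logic of bunched implications, BI [15], was shown undecidable in 2026 by Galatos, Jipsen, Knudstorp and Ramanayake [8]. Their theorem covers classes of algebras containing a particular Boolean algebra in which weakening, $A*B\models A$, fails. It therefore does not apply here. With weakening, the earlier evidence pointed towards decidability: Galatos and Jipsen [7] obtain the finite embeddability property for the corresponding algebras.
- Completeness of BI for partially defined monoids is stated in [9]. Gheorghiu and Pym [10] later describe completeness for the monoid semantics as open. Incompleteness was known for *Boolean* BI [14].

To our knowledge, no undecidability result was known for the propositional intuitionistic semantics, and $\Pi^1_1$-hardness was not known even for the classical one.

### New results

Definitions are in Section 2. "Having cells" means having infinitely many exclusively ownable locations. Ordinary heaps, fractional-permission heaps and the state model of [5] all have cells.

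**Theorem A.** Entailment over finite heaps is $\Pi^1_1$-complete. Hardness holds for each of the following forms, where $q$ is an atom and $D,X$ contain neither $\to$ nor $\bot$:

1. $(D\to q)*X\models q$;
2. $X\models q$, where $q$ occurs positively in $D$ and is interpreted as the least fixed point of $q=D$.

Classical propositional separation logic over finite heaps is also $\Pi^1_1$-complete.

**Theorem B.** Let $\mathcal K$ be any class of affine resource monoids, at least one of which has cells. Entailment over $\mathcal K$ is $\Sigma^0_1$-hard, for each of the two forms above.

**Theorem C.** The same entailments hold over all affine resource monoids as over all separation algebras. For $\bot$-free entailments, the single algebra of share heaps also gives the same set. All three problems are $\Sigma^0_1$-complete.

**Theorem D.** For entailments without $\to$, the three problems of Theorem C are coNEXPTIME-complete.

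In particular, $P\models(A\mathbin{-\!*}B)*Q$ can be decided over all separation algebras, with no user hints, for arbitrary assertions built from abstract predicates with $\top,\bot,\wedge,\vee,*,\mathbin{-\!*}$.

**Theorem E.** There is a sequent without $\to$ or $\bot$ that holds in every resource monoid, affine or not, but is unprovable in BI, even with weakening added.

### The idea

Weakening prevents us from saying that a resource is absent. We can still forbid two *disjoint* resources from carrying clashing labels. By repeatedly merging and re-splitting a resource, we produce a sequence of pieces in which neighbours must be disjoint while distant pieces may overlap. Pairs of pieces from two such sequences then form a grid whose adjacency relation is disjointness.

In a finite heap each sequence can also be forced to end. This expresses a recurrence condition and gives $\Pi^1_1$-hardness. Tilings with residue marks are also used in [8], where the grid arises differently.

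## 2. Definitions

A *resource monoid* is a partial commutative monoid $(M,\cdot,e)$ with a preorder such that, if $x\le x'$, $y\le y'$ and $x'y'$ is defined, then $xy$ is defined and $xy\le x'y'$. Writing $xy\le z$ asserts that $xy$ is defined. The monoid is *affine* if $e\le x$ for all $x$. In that case $x\le xy$ whenever $xy$ is defined. **Until Section 8 all resource monoids are affine.**

Every partial commutative monoid is affine under its *extension order*: $x\le y$ iff $y=xz$ for some $z$. A *separation algebra* [3] is a cancellative partial commutative monoid, which we take with this order.

Fix a nonempty countable set $\mathit{Val}$.

- A *heap* is a finite partial map $\mathbb N\rightharpoonup \mathit{Val}$. Heaps compose by disjoint union.
- A *share heap* is a finite partial map $\mathbb N\rightharpoonup(\mathbb S\setminus\{0\})\times \mathit{Val}$, where $\mathbb S$ is the countable atomless Boolean algebra (the tree shares of [6]). Two share heaps compose, by joining shares, if their values agree and their shares are disjoint at each common location.

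Formulas are built from atoms with $\top,\bot,\wedge,\vee,\to,*,\mathbin{-\!*}$. A valuation assigns an upward-closed set to each atom. The connectives $\top,\bot,\wedge,\vee$ are interpreted pointwise, and:

- $x\models A\to B$ iff every $y\ge x$ satisfying $A$ satisfies $B$;
- $x\models A*B$ iff $yz\le x$ for some $y\models A$ and $z\models B$;
- $x\models A\mathbin{-\!*}B$ iff $xy\models B$ whenever $y\models A$ and $xy$ is defined.

Every formula denotes an upward-closed set. The entailment $A\models B$ *holds in* $M$ if, under every valuation, every element satisfying $A$ satisfies $B$. Equivalently, $e\models A\mathbin{-\!*}B$ under every valuation.

**Cells.** $M$ *has cells* if it has elements $c_0,c_1,\dots$ such that:

- $c_ic_j$ is defined iff $i\ne j$;
- if $xy$, $c_ix$ and $c_iy$ are defined, then so is $c_ixy$.

In all the memory models mentioned above, with infinitely many locations, take $c_i$ to be full ownership of the $i$-th location with some fixed value.

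Put $\operatorname{supp}x=\{i: c_ix\text{ is undefined}\}$. For finite $Z\subseteq\mathbb N$, put $c_Z=\prod_{i\in Z}c_i$.

**Lemma 1.**

1. The map $\operatorname{supp}$ is monotone, and $\operatorname{supp}(xy)=\operatorname{supp}x\cup\operatorname{supp}y$.
2. $c_Z$ is defined and has support $Z$. The product $c_Zy$ is defined iff $Z\cap\operatorname{supp}y=\emptyset$.
3. If $c_Y\le x$, $c_Z\le y$ and $xy$ is defined, then $Y\cap Z=\emptyset$ and $c_{Y\cup Z}\le xy$.

*Proof.* Part 1 follows from monotonicity of the product and the second cell axiom. For part 2, if $Z$ misses $\operatorname{supp}y$, part 1 lets us multiply $y$ by the $c_i$, $i\in Z$, one at a time. Taking $y=e$ gives $c_Z$. Conversely, each $c_iy$ with $i\in Z$ is a factor of $c_Zy$. In part 3, $c_Yc_Z\le xy$, and part 2 gives disjointness. ∎

## 3. The tiling entailment

A *tiling system* $\mathcal T=(T,H,V,R)$ consists of a finite set $T$, relations $H,V\subseteq T^2$ and a nonempty set $R\subseteq T$. A *tiling* of a subset of $\mathbb N^2$ is a map $\tau$ from it to $T$ such that

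$$(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V$$

whenever both positions are in the subset. A tiling of $\mathbb N^2$ is *recurrent* if $\tau(i,0)\in R$ for infinitely many $i$.

We use two classical results. Existence of a tiling of $\mathbb N^2$ is $\Pi^0_1$-complete (Berger [1]). Existence of a recurrent tiling is $\Sigma^1_1$-complete (Harel [11]).

**Letters and labels.** A *letter* $a$ is a tile $\operatorname{tile}(a)$ together with a kind: *first*, *mid* or *last*. A last letter must have its tile in $R$.

A *label* is a pair $(t,d)\in T\times\{0,1\}$. The bit $d$ will mark the diagonal. For letters $a,a'$, let $\Lambda(a,a')$ be the set of labels $(t,d)$ such that:

- **(L1)** if $a'$ is first, then $t=\operatorname{tile}(a)$;
- **(L2)** if $a$ and $a'$ are both first, then $d=1$;
- **(L3)** if $d=1$, then $\operatorname{tile}(a)=\operatorname{tile}(a')$ and $a'$ is not last.

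**Atoms.** For $\kappa,r,s\in\mathbb Z_3$, letters $a$ and labels $\lambda$, we use the atoms

$$q,\quad \mathsf{err},\quad \mathsf{blk}_\kappa,\quad \mathsf{out}_\kappa,\quad \mathsf{res}_{\kappa,r},\quad \mathsf{node}_{\kappa,r,a},\quad \mathsf{lab}_{r,s,\lambda}.$$

Integers substituted for $\kappa,r,s$ are read modulo 3.

The ordered pair $(\mathsf{lab}_{r,s,(t,d)},\mathsf{lab}_{r',s',(t',d')})$ *clashes* if, with $\delta=(r'-r,s'-s)\in\mathbb Z_3^2$, one of the following holds:

- $\delta=(0,0)$ and $(t,d)\ne(t',d')$;
- $\delta=(1,0)$ and $(t,t')\notin H$;
- $\delta=(0,1)$ and $(t,t')\notin V$;
- $\delta=(1,1)$, $d=1$ and $d'=0$.

**Formulas.** For a kind $f$, let $P^f_{\kappa,r}$ be the disjunction of $\mathsf{node}_{\kappa,r,a}*\mathsf{node}_{\kappa,r,a}$ over the letters $a$ of kind $f$. Let $P_{\kappa,r}$ be the same disjunction over all letters. Put

$$S_{\kappa,r}=P^{\rm last}_{\kappa,r}\vee\big(P^{\rm mid}_{\kappa,r}*\mathsf{res}_{\kappa,r}*\mathsf{out}_\kappa\big),\qquad X_\kappa=\mathsf{blk}_\kappa\wedge\big(P^{\rm first}_{\kappa,0}*S_{\kappa,1}\big).$$

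Let $\Gamma$ be the conjunction of all instances of

$$(P_{\kappa,r-1}*\mathsf{res}_{\kappa,r})\mathbin{-\!*}(\mathsf{err}\vee S_{\kappa,r+1}),\tag{1}$$

$$(\mathsf{node}_{\kappa,r,a}*\mathsf{node}_{\kappa+1,s,a'})\mathbin{-\!*}\Big(\mathsf{err}\vee\bigvee_{\lambda\in\Lambda(a,a')}\mathsf{lab}_{r,s,\lambda}\Big).\tag{2}$$

If $\Lambda(a,a')$ is empty, the conclusion of (2) is just $\mathsf{err}$. Finally, put

$$\mathit{Bad}=\mathsf{err}\vee\bigvee_\kappa(\mathsf{blk}_\kappa*\mathsf{out}_\kappa)\vee\bigvee_{(\ell,\ell')\text{ clashes}}(\ell*\ell'),$$

$$D=\mathit{Bad}\vee(\Gamma\mathbin{-\!*}q)\vee\bigvee_\kappa\Big(\mathsf{blk}_\kappa*\big(\mathsf{blk}_{\kappa+1}\wedge(X_{\kappa+2}\mathbin{-\!*}q)\big)\Big).$$

The entailment $E_{\mathcal T}$ is

$$(D\to q)*X_0*X_1\models q.$$

## 4. From countermodels to tilings

**Proposition 2.** If $E_{\mathcal T}$ fails in some affine resource monoid, then $\mathcal T$ tiles $\mathbb N^2$. If it fails in the heap model, then $\mathcal T$ has a recurrent tiling.

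Fix a countermodel. It has elements $w\models D\to q$, $x_0\models X_0$ and $x_1\models X_1$ such that $wx_0x_1$ is defined and does not satisfy $q$.

Call $y$ *safe* if $wy$ is defined and $wy\not\models q$. Safety is downward closed, and $x_0x_1$ is safe. If $y$ is safe then $wy\not\models D$, because $w\le wy$. The three parts of $D$ give:

- **(S1)** No safe element satisfies $\mathit{Bad}$.
- **(S2)** If $y$ is safe, then $y\rho$ is safe for some $\rho\models\Gamma$.
- **(S3)** If $bb'$ is safe, $b\models\mathsf{blk}_\kappa$ and $b'\models\mathsf{blk}_{\kappa+1}$, then $b'x$ is safe for some $x\models X_{\kappa+2}$.

For (S3), write $wbb'=b\cdot(wb')$. Since $wb'\models\mathsf{blk}_{\kappa+1}$ and $wbb'\not\models D$, we have $wb'\not\models X_{\kappa+2}\mathbin{-\!*}q$.

A *$\kappa$-track of length $m\ge1$ in $b$* consists of letters $a_0,\dots,a_m$, with $a_0$ first, and elements $t_i,t'_i\models\mathsf{node}_{\kappa,i,a_i}$ for $0\le i\le m$, such that

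$$t_{i-1}t'_{i-1}t_it'_i\le b\qquad(1\le i\le m).$$

In particular, $t_it'_{i'}\le b$ whenever $|i-i'|\le1$. The track is *complete* if $a_m$ is last.

**Lemma 3.** Let $yx$ be safe, $x\models X_\kappa$ and $N\ge1$. There are $b\ge x$ with $yb$ safe, and a $\kappa$-track in $b$ of length $m\le N$ that is complete or has $m=N$. In the heap model, the track is complete if $N>|\operatorname{dom}x|$.

*Proof.* By (S2), choose $\rho_1,\dots,\rho_N\models\Gamma$ so that $yb$ is safe, where $b=x\rho_1\cdots\rho_N$. Write $p_i$ for $t_it'_i$.

Since $x\models X_\kappa$, there are a first letter $a_0$, elements $t_0,t'_0\models\mathsf{node}_{\kappa,0,a_0}$ and $s_1\models S_{\kappa,1}$ with $p_0s_1\le x$. Starting from $i=1$, we maintain

$$s_i\models S_{\kappa,i},\qquad p_{i-1}\,s_i\,o_1\cdots o_{i-1}\le x\rho_1\cdots\rho_{i-1},\tag{3}$$

where each $o_j\models\mathsf{out}_\kappa$.

If $s_i\models P^{\rm last}_{\kappa,i}$, choose a last letter $a_i$ and corresponding $t_i,t'_i$ with $p_i\le s_i$, and stop.

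Otherwise choose a mid letter $a_i$, corresponding $t_i,t'_i$, and $z_i\models\mathsf{res}_{\kappa,i}$, $o_i\models\mathsf{out}_\kappa$ with $p_iz_io_i\le s_i$. Stop if $i=N$. If $i<N$, put

$$s_{i+1}=p_{i-1}z_i\rho_i.$$

Multiplying (3) by $\rho_i$ shows that this is defined and gives the inequality in (3) for $i+1$. Since $s_{i+1}\le b$ is safe, it does not satisfy $\mathsf{err}$. So $s_{i+1}\models S_{\kappa,i+1}$ by (1).

At each step $p_{i-1}p_i\le b$, so we have built a track.

If the track is incomplete, then $o_1\cdots o_N\le b$. In the heap model, the $o_i$ are then pairwise disjoint subheaps of $b$. If $N>|\operatorname{dom}x|$, one of them is disjoint from the subheap $x$. Hence $b\models\mathsf{blk}_\kappa*\mathsf{out}_\kappa$, contradicting (S1). ∎

**Lemma 4.** Let $bb'$ be safe. Suppose $b$ has a $\kappa$-track with letters $a_0,\dots,a_m$, and $b'$ has a $(\kappa+1)$-track with letters $a'_0,\dots,a'_{m'}$. Then:

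1. $[0,m]\times[0,m']$ has a tiling with $\tau(i,0)=\operatorname{tile}(a_i)$.
2. If the second track is complete, then $m'>m$ and $\operatorname{tile}(a_i)=\operatorname{tile}(a'_i)$ for all $i\le m$.

*Proof.* Let $t_i,t'_i$ and $u_j,u'_j$ be the elements of the two tracks. By (S2), choose $\rho,\rho'\models\Gamma$ with $bb'\rho\rho'$ safe. By (2) and (S1), there are labels $\lambda(i,j),\lambda'(i,j)\in\Lambda(a_i,a'_j)$ with

$$t_iu_j\rho\models\mathsf{lab}_{i,j,\lambda(i,j)},\qquad t'_iu'_j\rho'\models\mathsf{lab}_{i,j,\lambda'(i,j)}.$$

If $|i-i'|\le1$ and $|j-j'|\le1$, then

$$(t_iu_j\rho)(t'_{i'}u'_{j'}\rho')\le bb'\rho\rho'.$$

By (S1), the corresponding atoms do not clash.

Offset $(0,0)$ gives $\lambda=\lambda'$. Offsets $(1,0)$ and $(0,1)$ then show that the tile components of $\lambda$ form a tiling, whose bottom row is given by (L1).

By (L2) and offset $(1,1)$, the label $\lambda(i,i)$ has bit 1 for all $i\le\min(m,m')$. For these $i$, (L3) says that $\operatorname{tile}(a_i)=\operatorname{tile}(a'_i)$ and that $a'_i$ is not last. This gives part 2. ∎

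*Proof of Proposition 2.* Apply Lemma 3 to $x_0$ to obtain $b_0$ with $b_0x_1$ safe. Given that $b_kx_{k+1}$ is safe, apply Lemma 3 to $x_{k+1}$ to obtain $b_{k+1}$ with $b_kb_{k+1}$ safe. Then (S3) gives $x_{k+2}\models X_{k+2}$ with $b_{k+1}x_{k+2}$ safe, and we continue.

Each $b_k$ has a $k$-track of some length $m_k$, and Lemma 4 applies to each consecutive pair. The parameter $N_k$ used for $x_k$ may be chosen after $x_k$ is known.

*Arbitrary monoids.* Fix $N$ and take every $N_k=N$. Lemmas 3 and 4 give $m_{k+1}\ge\min(m_k+1,N)$. Hence $m_N=m_{N+1}=N$, and $[0,N]^2$ has a tiling. As $N$ was arbitrary, König's lemma gives a tiling of $\mathbb N^2$.

*Heaps.* Take $N_k>|\operatorname{dom}x_k|$, so that every track is complete. By Lemma 4, the tile word of each track is a proper prefix of the next. These words converge to some $\alpha\in T^{\mathbb N}$, and $\alpha(m_k)\in R$ for every $k$. Every finite square at the origin has a tiling whose bottom row agrees with $\alpha$. König's lemma gives a tiling of $\mathbb N^2$ with bottom row $\alpha$, and this tiling is recurrent. ∎

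## 5. From tilings to countermodels

**Proposition 5.** Suppose $\mathcal T$ has a recurrent tiling and $M$ has cells. There is a valuation on $M$ under which every element satisfying $D$ satisfies $q$, and some element satisfies $X_0*X_1$ but not $q$. In particular, $E_{\mathcal T}$ fails in $M$.

*Proof.* Let $\tau$ be a recurrent tiling. Choose $1\le m_0<m_1<\cdots$ with $\tau(m_k,0)\in R$. For $0\le i\le m_k$, let $a^k_i$ be the letter with tile $\tau(i,0)$ that is first if $i=0$, last if $i=m_k$, and mid otherwise.

**Blocks.** For each $k$, writing $m=m_k$, form a directed acyclic graph. Its vertices are $t_i,t'_i$ for $0\le i\le m$ and $z_i,o_i$ for $1\le i\le m$. Put

$$\mathit{In}_i=\{t_{i-1},t'_{i-1},z_i\},\qquad \mathit{Out}_i=\{t_i,t'_i,z_i,o_i\}.$$

For $1\le i<m$, draw an edge from every vertex of $\mathit{In}_i$ to every vertex of $\mathit{Out}_{i+1}$.

The *block* $B_k$ is the set of maximal directed paths, where an isolated vertex counts as a path. Identify the blocks with pairwise disjoint finite subsets of $\mathbb N$.

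For a vertex $v$, let $[v]\subseteq B_k$ be the nonempty set of maximal paths through $v$. Call $[t_i]$ and $[t'_i]$ the *nodes of index $i$*. Two sets $[v]$ and $[v']$ meet iff one vertex is reachable from the other. Therefore:

- **(G1)** The sets $[v]$ for $v\in\{t_0,t'_0\}\cup\mathit{Out}_1$ are pairwise disjoint.
- **(G2)** For $1\le i<m$, the sets $[v]$ for $v\in\mathit{Out}_{i+1}$ are pairwise disjoint and lie in $\bigcup_{v\in\mathit{In}_i}[v]$.
- **(G3)** Nodes whose indices differ by at least 2 meet.
- **(G4)** $[z_i]$ meets every node whose index is neither $i-1$ nor $i$.

Indeed, the vertices in (G1) have no incoming edges. Edges increase indices, and the predecessors of a vertex in $\mathit{Out}_{i+1}$ are exactly $\mathit{In}_i$, which gives (G2). For (G3) and (G4), follow the chain of $z$-vertices: $z_i$ reaches every vertex of index at least $i+1$, and $t_i,t'_i$ reach every vertex of index at least $i+2$.

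**Valuation.** Call $y$ *legal* if $\operatorname{supp}y\subseteq B_k\cup B_{k+1}$ for some $k$. Let $q$ and $\mathsf{err}$ hold exactly at the illegal elements. Every other atom holds at $y$ iff $c_Z\le y$ for one of the sets $Z$ listed below. Congruences are modulo 3.

| Atom | Sets $Z$ |
|---|---|
| $\mathsf{blk}_\kappa$ | $B_k$ with $k\equiv\kappa$ |
| $\mathsf{out}_\kappa$ | $[o_i]$ in a block $k\equiv\kappa$ |
| $\mathsf{res}_{\kappa,r}$ | $[z_i]$ in a block $k\equiv\kappa$, with $i\equiv r$ and $i<m_k$ |
| $\mathsf{node}_{\kappa,r,a}$ | a node of index $i\equiv r$ in a block $k\equiv\kappa$, with $a^k_i=a$ |
| $\mathsf{lab}_{r,s,\lambda}$ | the union of a node of index $i\equiv r$ in some block $k$ and a node of index $j\equiv s$ in block $k+1$, with $\lambda=\lambda_{ij}$ |

Here $\lambda_{ij}=(\tau(i,j),d)$, where $d=1$ iff $i=j$.

In block $k$, the product of the $c_{[v]}$ over $v\in\mathit{Out}_i$ satisfies $S_{k,i}$. With (G1), this gives $c_{B_k}\models X_k$. Thus $c_{B_0}c_{B_1}$ satisfies $X_0*X_1$ but not $q$.

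From now on let $y$ be legal, with support in $B_k\cup B_{k+1}$. By Lemma 1, any listed set witnessing an atom at or below $y$ lies in these two blocks. Also, sets witnessing the two sides of a $*$ are disjoint.

**The unit satisfies $\Gamma$.** Illegal elements satisfy $\mathsf{err}$, so it suffices to check (1) and (2) at $y$.

Suppose $y\models P_{\kappa,r-1}*\mathsf{res}_{\kappa,r}$. The witnesses are two nodes and a set $[z_i]$, pairwise disjoint. They lie in one block, since $k\not\equiv k+1$. By (G4) and their residue, both nodes have index $i-1$. The three sets are therefore those of $\mathit{In}_i$. By (G2), $y\models S_{\kappa,r+1}$.

Suppose $y\models\mathsf{node}_{\kappa,r,a}*\mathsf{node}_{\kappa+1,s,a'}$. The witnesses must lie in blocks $k$ and $k+1$ respectively. If their indices are $i$ and $j$, then $y\models\mathsf{lab}_{r,s,\lambda_{ij}}$. The label $\lambda_{ij}$ satisfies (L1) and (L2) by construction. It satisfies (L3) because $i=j$ implies that the two letters have the same tile and $j\le m_k<m_{k+1}$.

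**The element $y$ does not satisfy $D$.** We check each disjunct.

- It does not satisfy $\mathsf{err}$, as it is legal.
- It does not satisfy $\mathsf{blk}_\kappa*\mathsf{out}_\kappa$. The witnesses would be a block and a nonempty subset of the same block.
- It does not satisfy $\ell*\ell'$ for a clashing pair. Disjoint label witnesses both come from blocks $k$ and $k+1$. By (G3), their positions differ by at most 1 in each coordinate, so the residues determine the true offset. The labels $\lambda_{ij}$ obey the condition for each offset.
- It does not satisfy $\Gamma\mathbin{-\!*}q$, because $e\models\Gamma$ and $y\not\models q$.
- For the remaining disjuncts, suppose $y_1y_2\le y$, $y_1\models\mathsf{blk}_\kappa$ and $y_2\models\mathsf{blk}_{\kappa+1}$. Then $\kappa\equiv k$ and $c_{B_k}\le y_1$. By Lemma 1, $\operatorname{supp}y_2\subseteq B_{k+1}$. So $y_2c_{B_{k+2}}$ is defined and legal, and $y_2\not\models X_{\kappa+2}\mathbin{-\!*}q$.

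Thus every element satisfying $D$ satisfies $q$. Hence $e\models D\to q$, and $E_{\mathcal T}$ fails at $c_{B_0}c_{B_1}$. ∎

### Proofs of Theorems A and B

**The inductive form.** The formula $D$ is monotone in $q$. Let $E'_{\mathcal T}$ be $X_0*X_1\models q$, with $q$ interpreted as the least fixed point of $D$.

A countermodel of $E'_{\mathcal T}$ satisfies $D\to q$ everywhere, so it also refutes $E_{\mathcal T}$. In Proposition 5 the illegal elements form a pre-fixed point of $D$. They therefore include the least fixed point, and $E'_{\mathcal T}$ fails too. Both propositions thus apply to $E'_{\mathcal T}$, and the reductions below work for either form.

**Theorem A.** By Propositions 2 and 5, $E_{\mathcal T}$ holds over heaps iff $\mathcal T$ has no recurrent tiling. This gives $\Pi^1_1$-hardness.

For the upper bound, code heaps by natural numbers. Validity says that the entailment holds for every assignment of sets of heaps to subformulas that obeys the semantic clauses. Those clauses are arithmetical, so validity is $\Pi^1_1$.

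The same upper bound holds in the classical semantics, where valuations are arbitrary, $*$ splits a heap exactly, and implication $\Rightarrow$ is pointwise. For hardness, use the translation of Ishtiaq and O'Hearn [13]: replace each atom $p$ by $p*\top$, and each $A\to B$ by $\top\mathbin{-\!*}(A\Rightarrow B)$. By induction, the translation has under any classical valuation the meaning that the original has under its upward closure. In the case of $*$, give any leftover cells to one side. ∎

**Theorem B.** Take $R=T$, so that every tiling of $\mathbb N^2$ is recurrent. If there is a tiling, $E_{\mathcal T}$ fails in a member of $\mathcal K$ that has cells. If there is none, it holds in every member. ∎

## 6. Share heaps are universal

We use bounded morphisms and a step-by-step representation, both standard tools of modal and algebraic logic (see [12]).

A *cover* is a monotone map $f:K\to M$ between affine resource monoids such that $f(e)=e$ and:

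- **(C0)** If $xy$ is defined, then $f(x)f(y)\le f(xy)$.
- **(C1)** If $uv\le f(x)$, there are $y,z$ with $yz\le x$, $u\le f(y)$ and $v\le f(z)$.
- **(C2)** If $f(x)v$ is defined, there is $y$ with $xy$ defined, $f(y)=v$ and $f(xy)=f(x)v$.
- **(C3)** If $f(x)\le m$, there is $y\ge x$ with $f(y)=m$.

Pull a valuation back along a cover. Then $x\models A$ iff $f(x)\models A$, by induction on $A$. The case of $*$ uses (C0) and (C1), the wand uses (C0) and (C2), and implication uses monotonicity and (C3). A cover is onto by (C3), so every entailment that fails in $M$ fails in $K$.

Let $M_\infty$ be the total monoid obtained by adding an absorbing greatest element $\infty$ as the value of all undefined products. Extend a valuation by making all atoms true at $\infty$. By induction, every $\bot$-free formula is true at $\infty$ and keeps its truth value on $M$.

Let $\mathbb B$ be the set of finitely supported maps $\mathbb N\to\mathbb S$, under pointwise disjoint join and the pointwise order.

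**Lemma 6.** If $M$ is countable, there is a cover $\mathbb B\to M_\infty$.

*Proof.* A *stage* is a finite set $S$ with a map $f:\mathcal P(S)\to M_\infty$ such that $f(\emptyset)=e$ and

$$f(Y)f(Z)\le f(Y\cup Z)\quad\text{for disjoint }Y,Z.\tag{4}$$

Such a map is monotone, since $M_\infty$ is affine. We give three ways to extend a stage. Each preserves the values of old sets.

*Adding $v$.* Add a new point $c$, and put $f'(Z\cup\{c\})=f(Z)v$ for $Z\subseteq S$. This preserves (4). The set $\{c\}$ witnesses (C2) for $v$ and every old set.

*Raising $X$ to $m\ge f(X)$.* Add a new point $c$. Let $f'(Z\cup\{c\})$ be $f(Z)$ if $Z\subsetneq X$, be $m$ if $Z=X$, and be $\infty$ if $Z\not\subseteq X$.

To check (4) for $Y\cup\{c\}$ and $Z$, we may assume $Z\ne\emptyset$ and $Y\cup Z\subseteq X$. Then $Y\subsetneq X$, and the product is

$$f(Y)f(Z)\le f(Y\cup Z)\le f'(Y\cup Z\cup\{c\}).$$

The set $X\cup\{c\}$ witnesses (C3).

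*Splitting $X\ne\emptyset$ along $uv\le f(X)$.* Replace each point of $X$ by two halves. Let $U$ be the set of first halves and $V$ the set of second halves. Identify old sets with their refinements, so that $X=U\cup V$. Write $Z^\circ$ for the largest old set contained in $Z$, and put

$$f'(Z)=\begin{cases}
f(Z^\circ)&\text{if }U\not\subseteq Z\text{ and }V\not\subseteq Z,\\
u\,f(Z^\circ)&\text{if }U\subseteq Z\text{ and }V\cap Z=\emptyset,\\
v\,f(Z^\circ)&\text{if }V\subseteq Z\text{ and }U\cap Z=\emptyset,\\
f(Z^\circ\cup X)&\text{otherwise.}
\end{cases}$$

This agrees with $f$ on old sets. Also $f'(U)=u$ and $f'(V)=v$, so $U$ and $V$ witness (C1). In the two middle cases $Z^\circ$ misses $X$, so in all cases

$$f(Z^\circ)\le f'(Z)\le f(Z^\circ\cup X).$$

To check (4), let $Y,Z$ be disjoint with union $W$. Note that $Y^\circ\cup Z^\circ\subseteq W^\circ$. If neither $Y$ nor $Z$ contains $U$ or $V$, the product is at most $f(W^\circ)\le f'(W)$. Otherwise assume by symmetry that $U\subseteq Y$. Then $Z^\circ$ misses $X$, and there are three cases.

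- If $W$ misses $V$, the product is $uf(Y^\circ)f(Z^\circ)\le uf(W^\circ)=f'(W)$.
- If $V\subseteq Z$, then $X,Y^\circ,Z^\circ$ are pairwise disjoint. The product is $uvf(Y^\circ)f(Z^\circ)\le f(W^\circ\cup X)=f'(W)$.
- If $W$ meets $V$ and $V\not\subseteq Z$, the product is at most $f(Y^\circ\cup X)f(Z^\circ)\le f(W^\circ\cup X)=f'(W)$.

Start from the empty stage. Each stage offers countably many extension steps. Dovetail them so that each is eventually performed on the refinement of the set concerned. In the direct limit, (C0)–(C3) hold. For (C1) at the empty set, take both witnesses empty.

Infinitely many points are added, and every point is eventually split, since $u=v=e$ is allowed. The sets below each added point therefore form a countable atomless Boolean algebra. All such algebras are isomorphic, so the limit is $\mathbb B$. ∎

*Proof of Theorem C.* The axioms of affine resource monoids and the satisfaction clauses are first-order. Hence validity over all of them is recursively enumerable, and a failing entailment fails in some countable $M$. Take $f$ from Lemma 6.

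The set $\{x\in\mathbb B:f(x)\ne\infty\}$ is downward closed. Define the product of two of its elements when their disjoint join lies in it. This gives a separation algebra, and $f$ restricts to a cover from it to $M$. So the entailment fails in a separation algebra.

Forgetting values is a cover from share heaps to $\mathbb B$: in (C1)–(C3), choose values that agree with the given heap. A $\bot$-free entailment that fails in $M$ therefore fails in $M_\infty$, in $\mathbb B$, and over share heaps.

The converse implications are immediate. Hardness follows from Theorem B. ∎

## 7. Without implication, entailment is decidable

The usual selection of witnesses need not terminate, because witnesses can be multiplied and their products demand further witnesses. We control this by treating subformula occurrences as resources that can be owned and spent.

**Proposition 7.** Let $\varphi$ be a $\to$-free formula with $n$ nodes. If $e\not\models\varphi$ in some affine resource monoid $M$, then this also happens in one with at most $(2^n+2)^n$ elements.

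*Proof.* Let $\Omega$ be the set of nodes of $\varphi$, and let $\operatorname{sub}A$ be the subtree at $A$. Classify nodes as *goals* or *hypotheses*. The root is a goal, and the classification changes exactly on passing to the left argument of a wand.

Fix witness functions in $M$:

- For a hypothesis $C=A*B$ and $m\models C$, choose $\sigma_A(m)\models A$ and $\sigma_B(m)\models B$ with $\sigma_A(m)\sigma_B(m)\le m$.
- For a goal $C=A\mathbin{-\!*}B$ and $m\not\models C$, choose $\sigma_A(m)\models A$ such that $m\sigma_A(m)$ is defined and does not satisfy $B$.

**Bookkeeping.** Let $K=\{0,1\}\cup\{\dagger_I:I\subseteq\Omega\}$. The unit is $0$, and $\dagger_I\dagger_I=\dagger_I$. All other products of nonzero elements are undefined. Order $K$ by $0<\dagger_I<1$, with different daggers incomparable. This is an affine resource monoid. Read $1$ as "owned" and $\dagger_I$ as "spent on the inputs $I$".

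For $k\in K^\Omega$, let $\operatorname{own}k=k^{-1}(1)$. Let $I(k)$ be the set of owned nodes that have no owned parent. For a node $A$ with parent $C$, form $k_A$ from $k$ in three steps: replace every $1$ by $0$, put $1$ on $\operatorname{sub}A$, and put $\dagger_{I(k)}$ at $C$. For $x=(m,k)$, write $x[A]=(\sigma_A(m),k_A)$.

Let $L$ be the least subset of $M\times K^\Omega$ that contains the unit, is closed under defined products, and satisfies the following for each $x=(m,k)\in L$.

- **(a)** If $C=A*B$ is a hypothesis, $k=1$ on $\operatorname{sub}C$, and $m\models C$, then $x[A],x[B]\in L$.
- **(b)** If $C=A\mathbin{-\!*}B$ is a goal, $k=0$ on $\operatorname{sub}C$, and $m\not\models C$, then $x[A]\in L$.

With the componentwise order and product, $L$ is an affine resource monoid. Checking coordinates shows that in (a), $x[A]\,x[B]\le x$. In (b), the product $x\cdot x[A]$ is defined and its second component is $0$ on $\operatorname{sub}B$.

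**Size.** Define a partial map $\operatorname{val}_k:\Omega\rightharpoonup M$ inductively. If the parent of $A$ has $k$-value $\dagger_I$, put

$$\operatorname{val}_k(A)=\sigma_A\Big(\prod_{B\in I}\operatorname{val}_k(B)\Big)$$

whenever the right side is defined. If $k'$ retains all dagger entries of $k$, then $\operatorname{val}_{k'}$ extends $\operatorname{val}_k$.

We claim that for every $(m,k)\in L$, the set $\operatorname{own}k$ is closed under descendants, and

$$m=\prod_{A\in I(k)}\operatorname{val}_k(A).\tag{5}$$

This holds for the unit. In a defined product $kk'$, the two owned sets are disjoint and closed under descendants. Hence $I(kk')$ is the disjoint union of $I(k)$ and $I(k')$. All daggers are retained, so the claim is preserved. In (a) and (b), all daggers are again retained, $I(k_A)=\{A\}$, and $\operatorname{val}_{k_A}(A)=\sigma_A(m)$ by (5) for $x$. This proves the claim.

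Thus $k$ determines $m$, and $|L|\le|K|^n=(2^n+2)^n$.

**Truth.** Let an atom hold at $(m,k)$ iff it holds at $m$. For $x=(m,k)\in L$, we prove by simultaneous induction on $C$:

- **(H)** If $C$ is a hypothesis, $k=1$ on $\operatorname{sub}C$ and $m\models C$, then $x\models C$.
- **(G)** If $C$ is a goal, $k=0$ on $\operatorname{sub}C$ and $x\models C$, then $m\models C$.

Atoms, constants, $\wedge$ and $\vee$ are immediate.

*Hypothesis $A*B$.* By (a) and (H), $x[A]\models A$ and $x[B]\models B$. Their product is below $x$.

*Hypothesis $A\mathbin{-\!*}B$.* Let $y=(m',k')\models A$ with $xy$ defined. Since $k=1$ on $\operatorname{sub}A$, we have $k'=0$ there. By (G), $m'\models A$, so $mm'\models B$. Since $kk'=1$ on $\operatorname{sub}B$, (H) gives $xy\models B$.

*Goal $A*B$.* Let $yz\le x$ with $y\models A$ and $z\models B$. The second components of $y$ and $z$ vanish wherever $k$ does. By (G), their first components witness $m\models A*B$.

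*Goal $A\mathbin{-\!*}B$.* If $m$ does not satisfy it, then (b) applies. By (H), $x[A]\models A$. By (G), $x\cdot x[A]\not\models B$. So $x$ does not satisfy it either.

Finally, (G) at the root shows that the unit of $L$ does not satisfy $\varphi$. ∎

*Proof of Theorem D.* To refute $A\models B$, apply Proposition 7 to $A\mathbin{-\!*}B$. Guess a monoid and valuation of size $2^{O(n^2)}$, then check the axioms and evaluate the formula in time polynomial in that size. With Theorem C, this puts all three problems in coNEXPTIME.

For hardness, we use the following NEXPTIME-complete problem [16]. Given $(T,H,V)$, a tile $t_0$ and a number $N$ in binary, decide whether $[0,N-1]^2$ has a tiling with $t_0$ at the origin. We may assume $|T|\ge2$. Code positions by bit strings of a length $h$ polynomial in the input size.

For tiles $t,t'$, let $F_{t,t'}(\alpha^1,\alpha^2)$ say that both strings code positions in the square and one of the following holds:

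- the positions are equal and $t\ne t'$;
- the second is the right neighbour of the first and $(t,t')\notin H$;
- the second is the upper neighbour of the first and $(t,t')\notin V$;
- the first is the origin and $t\ne t_0$.

Write $F_{t,t'}$ in polynomial size using $\wedge$, $\vee$ and literals "$\alpha^s_i=b$". Obtain $\beta_{t,t'}$ by replacing each such literal with the atom $\mathsf{bit}_{s,i,1-b}$. Thus an address is read from the bits that it leaves *unused*. For $s\in\{1,2\}$, put

$$W_s=\big((\mathsf{bit}_{s,1,0}\vee\mathsf{bit}_{s,1,1})*\cdots*(\mathsf{bit}_{s,h,0}\vee\mathsf{bit}_{s,h,1})\big)\mathbin{-\!*}\bigvee_t\mathsf{tile}_{s,t}.$$

Let $\mathit{Bits}$ be the separating conjunction of all $4h$ bit atoms. Consider

$$W_1*W_2*\mathit{Bits}\models\bigvee_{t,t'}\big(\mathsf{tile}_{1,t}*\mathsf{tile}_{2,t'}*\beta_{t,t'}\big),\tag{6}$$

omitting pairs $t,t'$ that meet none of the four tile conditions. This entailment is $\bot$-free.

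Suppose (6) fails at $x$. Choose $w_s\models W_s$ and $y_{s,i,b}\models\mathsf{bit}_{s,i,b}$ whose total product is below $x$. For each $s$ and $\alpha$, the element $w_s\prod_i y_{s,i,\alpha_i}$ satisfies $\mathsf{tile}_{s,\tau_s(\alpha)}$ for some tile $\tau_s(\alpha)$.

If $F_{\tau_1(\alpha^1),\tau_2(\alpha^2)}(\alpha^1,\alpha^2)$ held, the product of the unused bit elements would satisfy the corresponding $\beta$. Then $x$ would satisfy the right side of (6). So no such $F$ holds. Hence $\tau_1=\tau_2$ on the square, and this is a tiling as required.

Conversely, let $\tau$ be such a tiling, extended arbitrarily to all strings. In a monoid with cells, assign distinct cells to $W_1$, $W_2$ and the bit atoms. Each bit atom holds above its cell. The atom $\mathsf{tile}_{s,t}$ holds above the product of the cell for $W_s$ and the cells for $\mathsf{bit}_{s,i,\alpha_i}$, $i\le h$, whenever $\tau(\alpha)=t$.

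The product of all the assigned cells satisfies the left side of (6). Suppose it satisfied a disjunct on the right, with the tile atoms witnessed by $\alpha^1$ and $\alpha^2$. By Lemma 1, the third factor could satisfy only unused bit atoms. Since $\beta_{t,t'}$ is monotone, $F_{t,t'}(\alpha^1,\alpha^2)$ would hold, contradicting the choice of $\tau$. So (6) fails. ∎

## 8. BI is incomplete for resource monoids

*Proof of Theorem E.* Let $a,p,r$ be atoms and put $A=a\wedge(a\mathbin{-\!*}(p\vee r))$. Consider

$$A*A*A*A*A\ \vdash\ \big((p*p)\vee(r*r)\big)*\top.\tag{7}$$

**It holds in every resource monoid.** Let $x_1\cdots x_5\le x$ with each $x_i\models A$. Each product $x_ix_j$ with $i\ne j$ satisfies $p$ or $r$. In the cyclic sequence of pairs

$$12,\quad34,\quad15,\quad23,\quad45,$$

consecutive pairs are disjoint. The cycle is odd, so two consecutive pairs both satisfy $p$ or both satisfy $r$. The remaining factor satisfies $\top$, so $x$ satisfies the right side.

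**It is unprovable.** BI is sound for *BI-algebras*: Heyting algebras with a residuated commutative monoid operation (see [8]). Weakening is sound when the monoid unit is $\top$. We give such an algebra that refutes (7).

Let $W=\{0,1,2_p,2_r,3_p,3_r,4,5\}$. Define a commutative set-valued product by $0\circ x=\{x\}$ and, for $c,d\in\{p,r\}$ with $c\ne d$,

$$1\circ1=\{2_p,2_r\},\qquad1\circ2_c=\{3_c\},\qquad1\circ3_c=\{4\},\qquad1\circ4=\{5\},$$

$$2_c\circ2_d=\{4\},\qquad2_c\circ3_d=\{5\}.$$

All other products are empty. Extend $\circ$ to sets by taking unions.

The product adds numerical degrees, so associativity needs checking only for nonzero triples of total degree at most 5. For each of these, all groupings give the same result:

| Triple | Result |
|---|---|
| $1,1,1$ | $\{3_p,3_r\}$ |
| $1,1,2_c$ | $\{4\}$ |
| $1,1,3_c$ | $\{5\}$ |
| $1,2_p,2_r$ | $\{5\}$ |
| $1,2_c,2_c$ | $\emptyset$ |

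The sets $Y\subseteq W$ with $Y\circ W\subseteq Y$ form a finite distributive lattice, hence a Heyting algebra. They are closed under $\circ$. This operation has unit $W=\top$ and preserves all unions in each argument, so it is residuated.

Interpret

$$a=W\setminus\{0\},\qquad p=\{2_p,3_p,4,5\},\qquad r=\{2_r,3_r,4,5\}.$$

Then $a\circ a=p\cup r$, so $A$ denotes $a$ and the left side of (7) contains $5$. But $p\circ p=r\circ r=\emptyset$, so the right side is empty. ∎

This answers the completeness question of [10] negatively, for both total and partial monoids. It also shows that the completeness statement for partially defined monoids in [9] cannot hold with the usual pointwise clause for disjunction.

## 9. Scope and an open problem

The results concern the assertion logic with abstract predicates and additive connectives, rather than the input syntax of a particular verifier. The lower bounds persist when points-to atoms or quantifiers are added. The decision procedure does not cover such additions.

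Over all separation algebras, and over share heaps without $\bot$, the boundary is exact: entailment is decidable with no implication and undecidable with one. Over ordinary finite heaps, Section 7 shows that the $\to$-free fragment is coNEXPTIME-hard. Whether it is decidable there remains open.

## References

1. R. Berger. *The undecidability of the domino problem.* Memoirs of the AMS 66, 1966.
2. J. Brotherston, M. Kanovich. Undecidability of propositional separation logic and its neighbours. *J. ACM* 61(2), 2014.
3. C. Calcagno, P. O'Hearn, H. Yang. Local action and abstract separation logic. *LICS* 2007.
4. C. Calcagno, H. Yang, P. O'Hearn. Computability and complexity results for a spatial assertion language for data structures. *FSTTCS* 2001.
5. T. Dardinier, G. Parthasarathy, N. Weeks, P. Müller, A. J. Summers. Sound automation of magic wands. *CAV* 2022. Extended version: arXiv:2205.11325.
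6. R. Dockins, A. Hobor, A. W. Appel. A fresh look at separation algebras and share accounting. *APLAS* 2009.
7. N. Galatos, P. Jipsen. Distributive residuated frames and generalized bunched implication algebras. *Algebra Universalis* 78, 2017.
8. N. Galatos, P. Jipsen, S. B. Knudstorp, R. Ramanayake. The logic of bunched implications is undecidable. *LICS* 2026. arXiv:2603.01595.
9. D. Galmiche, D. Méry, D. Pym. The semantics of BI and resource tableaux. *Math. Structures Comput. Sci.* 15(6), 2005.
10. A. V. Gheorghiu, D. J. Pym. Semantical analysis of the logic of bunched implications. *Studia Logica* 111, 2023. arXiv:2210.05348.
11. D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *J. ACM* 33(1), 1986.
12. R. Hirsch, I. Hodkinson. *Relation Algebras by Games.* North-Holland, 2002.
13. S. Ishtiaq, P. O'Hearn. BI as an assertion language for mutable data structures. *POPL* 2001.
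14. D. Larchey-Wendling, D. Galmiche. The undecidability of Boolean BI through phase semantics. *LICS* 2010.
15. P. O'Hearn, D. Pym. The logic of bunched implications. *Bull. Symbolic Logic* 5(2), 1999.
16. C. H. Papadimitriou. *Computational Complexity*, Chapter 20. Addison-Wesley, 1994.
17. J. C. Reynolds. Intuitionistic reasoning about shared mutable data structure. In *Millennial Perspectives in Computer Science*, 2000.
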